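\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{{\mathbb C}}
\newcommand{\Zee}{{\mathbb Z}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ssec}{\subsection*}
\newenvironment{stat}[2]
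 {\par\medskip\noindent{\bf #1. #2.}\ \itshape}{\par\medskip}

\begin{document}

\title[Dual orthogonality and complex size matrices]{Dual orthogonality
for Lie algebras of complex size matrices and their analogs of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Leites and Sergeev obtained Hahn polynomials from the
trace on $\fgl(\lambda)$ and conjectured two dual orthogonality relations
for large $|\lambda|$. We find the exact half-plane in which the first
relation holds, and we disprove and correct the second.

We then prove dual orthogonality for every simple Lie algebra and every
regular central character, and find the exact domain of absolute
convergence. For simply laced algebras and highest weight vectors, each
non-integer coordinate of $\lambda$ must have real part greater than half
the Coxeter number. As a by-product, we determine which Berezin transforms
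on flag manifolds are of trace class.
\end{abstract}

\maketitle

The paper has three parts. In \S\S 2, 3 dual orthogonality is turned into
Fourier inversion on a compact group. In \S\S 4, 5 we estimate the Fourier
series from above and from below. In \S\S 6, 7 we deduce the theorems
stated in \S 1.

\section*{\S 1. Introduction}

\ssec{1.0. Definitions} Let $X$, $H$, $Y$ be the standard basis of
$\fsl(2)$ and $\lambda\in\Cee\setminus\Zee$. Set
$$
T_m(H)=\tfrac14(\lambda^2-(H+2m-1)^2),\qquad W_l=T_1\cdots T_l,\qquad W_0=1.
$$
Feigin's Lie algebra $\fgl(\lambda)$, see \cite{F}, is the associative
algebra $\fA_\lambda=U(\fsl(2))/(YX-T_1(H))$ taken with the commutator. It
has a unique trace with $\tr(1)=\lambda$. For $0\le l\le k$, define
$f_{kl}$ by $(\ad Y)^{k-l}(X^k)=X^lf_{kl}(H)$. Leites and Sergeev
\cite[Theorems 9.1, 9.2]{LS} proved that the $f_{kl}$ are Hahn polynomials
and that $\tr(f_{kl}f_{k'l}W_l)=\delta_{kk'}c_{kl}$, where
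$$
c_{kl}=\frac{(k-l)!}{(k+l)!}\,\frac{(k!)^2}{2k+1}\,
\lambda(\lambda^2-1^2)\cdots(\lambda^2-k^2).\eqno{(1.0.1)}
$$

For $\fgl(n)$ the trace is a finite sum over the nodes $H_i=\lambda-2i+1$
with $\lambda=n$, and orthogonality implies a second, dual, system of
relations. Conjecture 9.3 of \cite{LS} asserts that these survive for
non-integer $\lambda$ if $|\lambda|$ is large:
$$
\sum_{k=l}^\infty\frac{f_{kl}(H_i)f_{kl}(H_j)W_l(H_i)}{c_{kl}}
=\delta_{ij}\quad\text{for } i,j>l,\eqno{(1.0.2)}
$$
$$
\sum_{k=0}^\infty\Big(S_k(i)-\frac{2k+1}{\lambda}\Big)=-H_i
\quad\text{for }i\ge1,\eqno{(1.0.3)}
$$
where
$$
S_k(i)=\frac{f_{k0}(H_i)^2}{c_{k0}}
+2\sum_{l=1}^k\frac{f_{kl}(H_i)^2W_l(H_i)}{c_{kl}}.
$$
(The factor $\lambda$ in (1.0.1) is present in Theorem 9.2 of \cite{LS} but
not in formula (9.2) there. It is needed for agreement with $\fgl(n)$, and
does not affect the statements on convergence below.)

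\ssec{1.1. The results for $\fgl(\lambda)$} The relevant quantity turns out
to be $\RE\lambda$ and not $|\lambda|$.

\begin{stat}{1.1.1}{Theorem} Let $\lambda\in\Cee\setminus\Zee$.

{\em i)} The series $(1.0.2)$ converges if and only if
$\RE\lambda>i+j-l-\frac32$, and then its sum is $\delta_{ij}$. It converges
absolutely if and only if $\RE\lambda>i+j-l-1$. For every $\lambda$, the
series with the factors $e^{-tk(k+1)}$ inserted tends to $\delta_{ij}$ as
$t\to+0$.

{\em ii)} The series $(1.0.3)$ diverges for all $\lambda$ and $i$. The
corrected identity $\sum_kS_k(i)-\lambda=-H_i$ holds if and only if
$\RE\lambda>2i-\frac32$.
\end{stat}

\ssec{1.2. Higher rank} In \cite[sec.~1.2]{LS} it was proposed to replace
$\fsl(2)$ with other Lie algebras. Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a
finite dimensional simple Lie algebra over $\Cee$, with positive roots
$R_+$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and
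$\rho=\sum\omega_i$. Let $G$ be the simply connected group, $K$ its compact
form, and $V_\mu$ the finite dimensional irreducible module with highest
weight $\mu$. Set $V_{\mu^*}=V_\mu^*$. For $\lambda\in\fh^*$, set
$$
\lambda_i=\lambda(\alpha_i^\vee),\qquad
D(\lambda)=\prod_{\gamma\in R_+}
\frac{\lambda(\gamma^\vee)}{\rho(\gamma^\vee)}.
$$
Call $\lambda$ {\it admissible} if
$\lambda(\gamma^\vee)\notin\{0,-1,-2,\dots\}$ for all $\gamma\in R_+$. Each
Weyl group orbit on which $D\ne0$ contains an admissible weight.

Let $\lambda$ be admissible. Let $L$ be the irreducible module with highest
weight $\lambda-\rho$, and $L^\vee$ its restricted dual. Vectors of $L$ of
weight $\lambda-\rho-\nu$, and covectors supported on this weight space,
are said to have {\it depth} $\nu$. As in \cite[\S 2]{LS}, let $\tr(a)$ be
$D(\lambda)$ times the scalar by which the projection of $a\in U(\fg)$ to
the center acts on $L$. Let $\fA_\lambda$ be the quotient of $U(\fg)$ by
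the kernel of the form $\tr(ab)$. This algebra is simple
\cite[Lemma 1.3.3]{S} and acts on $L$, see Lemma 2.2. Examples are the
algebras of sec.~1.0, the matrix algebras, and the quotients of
$U(\fgl(3))$ from which Sergeev \cite{S} obtained Hahn polynomials in two
variables.

Under the adjoint action, $\fA_\lambda$ is a sum of finite dimensional
isotypic components $\fA^\mu=V_\mu\otimes\mathcal N_\mu$. Take dual bases
$b_m$ of $\fA^\mu$ and $b^m$ of $\fA^{\mu^*}$ and set
$C_\mu=\sum b_m\otimes b^m$. Fix weight vectors $u,w\in L$ and
$\varphi,\psi\in L^\vee$, and write
$[b\otimes b']=\varphi(bu)\psi(b'w)$. {\it Dual orthogonality} is the
identity
$$
\sum_\mu[C_\mu]=\varphi(w)\psi(u).\eqno{(1.2.1)}
$$
It says that $\sum C_\mu$ is the permutation of the factors of
$L\otimes L$. For $\fsl(2)$ it gives (1.0.2), see sec.~7.1.

An orthonormal basis $\{\xi_j\}$ of $V_\mu$ splits $C_\mu$ into terms
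$C_{\mu j}\in(\xi_j\otimes\mathcal N_\mu)\otimes\fA^{\mu^*}$. We say that
(1.2.1) converges {\it absolutely} if $\sum_{\mu,j}|[C_{\mu j}]|<\infty$
for every choice of these bases. For (1.0.2) this is absolute convergence
in the usual sense.

Let $N_i$ be the coefficient of $\alpha_i$ in the sum of the depths of
$u$, $w$, $\varphi$, $\psi$. Let $h$ and $h^\vee$ be the Coxeter and dual
Coxeter numbers, and set
$$
\kappa_i=\begin{cases}
h^\vee&\text{if $\alpha_i$ is long or $\fg$ is simply laced},\\
h&\text{if $\alpha_i$ is short and $\fg$ is of type $B$, $C$ or $F$},\\
5&\text{if $\alpha_i$ is short and $\fg$ is of type $G_2$}.
\end{cases}
$$

\begin{stat}{1.2.1}{Theorem} Let $\lambda$ be admissible.

{\em i)} The series $\sum_\mu e^{-t(\mu,\mu+2\rho)}[C_\mu]$ converges for
$t>0$ and tends to $\varphi(w)\psi(u)$ as $t\to+0$.

{\em ii)} The identity $(1.2.1)$ holds with absolute convergence if
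$$
\text{for each $i$, either }\lambda_i\in\Zee_{>0}\text{ or }
\RE\lambda_i>\frac{\kappa_i+N_i}{2}.\eqno{(1.2.2)}
$$

{\em iii)} Fix four depths. Suppose that they are all zero, or that $L$ is
a Verma module. If $(1.2.1)$ converges absolutely for all $u$, $w$,
$\varphi$, $\psi$ of these depths, then $(1.2.2)$ holds.
\end{stat}

Let $\Delta_i(g)=(gv_i,v_i)$, where $v_i$ is a unit highest weight vector
of $V_{\omega_i}$.

\begin{stat}{1.2.2}{Corollary} Let $\RE s_i\ge0$ for all $i$. The operator
on $L^2(K)$ with kernel $\prod_i|\Delta_i(x^{-1}y)|^{2s_i}$ is of trace
class if and only if, for each $i$, either $s_i$ is an integer or
$\RE s_i>\frac12\kappa_i-1$.
\end{stat}

Up to a factor, this operator is the Berezin transform of the full flag
manifold. Setting some $s_i$ to zero gives the other flag manifolds. For
$E_8$, for instance, the threshold is $\RE s_i>14$ at every node.

We do not determine the domain of conditional convergence in rank $\ge2$,
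where an order of summation has to be chosen. Nor do we claim that (1.2.2)
is necessary outside the cases listed in iii).

\ssec{1.3. Earlier work} The traces on $\fgl(\lambda)$ and on other
quantized Kleinian singularities of type $A$, and their positivity, were
studied in \cite{EKRS}. That work concerns orthogonality of the polynomials
themselves. The series (1.0.2) pairs dual Hahn polynomials against a weight
with finitely many moments. Such finite systems go back to Romanovski, and
Neretin \cite[sec.~3.4]{N} treated a closely related discrete weight for
Wilson polynomials. The rank one computation of \S 7 is of this classical
kind. The main new point here is Theorem 1.2.1, for which we know no
precedent in rank $\ge2$ with $\dim L=\infty$.

Covariant and contravariant symbols and the transform relating them are due
to Berezin \cite{B}. On compact Hermitian symmetric spaces the transform
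has a simple $K$-spectrum and its eigenvalues were computed by Zhang
\cite{Z}; there the threshold of Corollary 1.2.2 can be read from explicit
formulas. For general flag manifolds and integer parameters, see \cite{DH}.
In general the $K$-types have multiplicities, and we use no formula for the
eigenvalues. We bound the approximate rank of the operator instead. To do
so we make a partition of unity by combining the convexity of the
Kempf--Ness function \cite{KN} with the device of Faddeev and Popov
\cite{FP}. The lower bound uses H\"ormander's calculus \cite{H}.

\section*{\S 2. The trace and Verma modules}

Set $U=U(\fg)$ and let $U^\mu$ be its isotypic components under the adjoint
action. Let $X_\gamma$, $Y_\gamma$ be root vectors of weights $\pm\gamma$
with $(X_\gamma,Y_\gamma)=1$; we write $X_i$, $Y_i$ for $\gamma=\alpha_i$.
All Haar measures on compact groups have mass 1.

Let $v\in L$ be a highest weight vector, $v^*$ the covector of depth $0$
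with $v^*(v)=1$, and $\chi(a)=v^*(av)$. Define $\chi'$ in the same way from
the Verma module $M'$ with {\it lowest} weight $\lambda+\rho$. Both
$\chi(a)$ and $\chi'(a)$ are polynomials in $\lambda$, and $L$ and $M'$
have the same central character.

We use three standard facts, see \cite[Ch.~7, 8]{Di}. First, $U$ is the
tensor product of its center and an $\ad\fg$-stable subspace $\cH$, which
contains $V_\mu$ with multiplicity $\dim V_\mu[0]$, the dimension of the
zero weight space (Kostant). Second, the annihilator of a Verma module is
generated by its intersection with the center (Duflo). Third, $M'$ is
irreducible if $\lambda$ is admissible.

The next formula is the classical invariant pairing of two principal
series, cf.~\cite{Du}. We include a proof.

\begin{stat}{2.1}{Lemma}
$\tr(ab)=D(\lambda)\int_K\chi(\Ad k\,a)\,\chi'(\Ad k\,b)\,dk$ for
$a,b\in U$.
\end{stat}

\begin{proof} Denote the integral by $I(a,b)$. For $Z\in\fg$, set
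$$
t(Z,a,b)=\chi(Za)\chi'(b)-\chi(a)\chi'(bZ).
$$
This is $0$ for $Z\in\fn_-$, is $-2\rho(Z)\chi(a)\chi'(b)$ for $Z\in\fh$,
and is $\chi([Z,a])\chi'(b)+\chi(a)\chi'([Z,b])$ for $Z\in\fn_+$. Hence
$$
t=\sum_{\gamma\in R_+}t_\gamma\circ\ad X_\gamma,\quad\text{where }
t_\gamma(Z,a,b)=(Z,Y_\gamma)\chi(a)\chi'(b)
$$
and $\ad X_\gamma$ acts on $\fg\otimes U\otimes U$ by the Leibniz rule.
So the $K$-average of $t$ vanishes, that is, $I(Za,b)=I(a,bZ)$. Therefore
$I(a,b)=I(1,ba)$, which is the scalar by which the central projection of
$ba$ acts on $M'$.
\end{proof}

\begin{stat}{2.2}{Lemma} Fix $x,y\in U$ and $\mu$. There is a rational
function $E_\mu(\lambda)$ with values in a finite dimensional subspace of
$U^{\mu^*}$, regular at all admissible $\lambda$, such that
$$
\tr(aE_\mu)=\chi(xay)\quad\text{for all }a\in U^\mu.\eqno{(2.2.1)}
$$
In particular, for admissible $\lambda$ the kernel of the trace form
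annihilates $L$.
\end{stat}

\begin{proof} Let $\cF^\mu$ be the space of linear combinations of matrix
coefficients of $V_\mu$ that are left invariant under the maximal torus.
Define $\sigma':\cH\cap U^\mu\to\cF^\mu$ by
$\sigma'(b)(k)=\chi'(\Ad k\,b)$. Both spaces have dimension
$\dim V_\mu\dim V_\mu[0]$.

Let $\lambda$ be admissible and $\sigma'(b)=0$. Then $\chi'$ vanishes on
the $\ad\fg$-module $B$ generated by $b$. Since $\chi'$ kills $\fn_+U$ and
$U\fn_-$,
$$
\chi'(UBU)=\chi'(UB)=\chi'(U(\fn_-)B)=\chi'(BU(\fn_-))=\chi'(B)=0.
$$
As $M'$ is irreducible, $B$ annihilates it. The annihilator meets $\cH$
trivially, so $b=0$. Thus $\sigma'$ is bijective, and its inverse is
rational in $\lambda$ and regular at admissible points.

Let $\delta_\mu\in\cF^{\mu^*}$ be such that $\int f\delta_\mu\,dk=f(1)$ for
$f\in\cF^\mu$, and set $E^0_\mu=D(\lambda)^{-1}\sigma'^{-1}(\delta_\mu)$.
By Lemma 2.1, $\tr(aE^0_\mu)$ equals $\chi(a)$ on $U^\mu$ and vanishes on
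the other isotypic components. The space $xU^\mu y$ lies in a finite sum of
components $U^{\mu'}$. Let $E$ be the sum of the corresponding
$E^0_{\mu'}$. Then $\chi(xay)=\tr(a\cdot yEx)$ for $a\in U^\mu$, and we
take for $E_\mu$ the $U^{\mu^*}$-component of $yEx$.

If $a$ is in the kernel of the trace form, so are its isotypic components.
Hence $\chi(xay)=0$ for all $x$, $y$, and $aL=0$ by irreducibility.
\end{proof}

\section*{\S 3. Dual orthogonality as Fourier inversion}

\ssec{3.0. Matrix coefficients of $L$} Set $s_i=\lambda_i-1$ and
$\Delta^s=\prod\Delta_i^{s_i}$. This is a multivalued holomorphic function
on the set $G^\circ$ where all $\Delta_i\ne0$. For $k\in K$ we have
$|\Delta_i(k)|\le1$ and $\Delta_i(k^{-1})=\overline{\Delta_i(k)}$. For
$Z\in\fg$, let
$$
\sL_Zf(g)=\partial_tf(e^{tZ}g)|_{t=0},\qquad
\sR_Zf(g)=\partial_tf(ge^{tZ})|_{t=0}.
$$
Extend these to $U$ by $\sL_{ab}=\sL_b\sL_a$ and $\sR_{ab}=\sR_a\sR_b$, and
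set $m_{x,y}=\sL_x\sR_y\Delta^s$.

If $\dim L<\infty$, then $m_{x,y}(g)=v^*(xgyv)$. Consequently, on the
branch with $\Delta^s(1)=1$, the equality
$(\sR_am_{x,y})(1)=\chi(xay)$ holds for all $\lambda$: both sides are
polynomials in $\lambda$. In particular, $m_{x,y}$ depends only on the
covector $v^*x$ and the vector $yv$.

Choose weight elements $x,x'\in U(\fn_+)$ and $y,y'\in U(\fn_-)$ with
$$
\varphi=v^*x,\quad u=yv,\quad\psi=v^*x',\quad w=y'v,
$$
and set $F(k)=m_{x,y'}(k)\,m_{x',y}(k^{-1})$ for $k\in K\cap G^\circ$. We
take conjugate branches of $\log\Delta_i$ in the two factors, so $F$ is
single-valued and $F(1)=\varphi(w)\psi(u)$.

Let $J=\{j:\lambda_j\in\Zee_{>0}\}$. For $j\in J$ the function
$\Delta_j^{s_j}$ is regular on $G$; for $i\notin J$ we have
$s_i\notin\Zee$. The operators $\sL_{X_j}$ and $\sR_{Y_j}$ kill $\Delta_i$
for $i\ne j$, so each of them lowers only the exponent of $\Delta_j$, by at
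most 1. Therefore
$$
F=P\prod_{i\notin J}\Theta_i(\Delta_i),\qquad
\Theta_i(z)=|z|^{2s_i}z^{-a_i}\bar z^{-b_i},\qquad a_i+b_i=N_i.
\eqno{(3.0.1)}
$$
Here $a_i$ is the coefficient of $\alpha_i$ in the sum of the depths of
$\varphi$ and $w$, and $b_i$ is the same for $\psi$ and $u$. The function
$P$ is regular on $G$ and depends polynomially on the $s_i$, $i\notin J$.

\begin{stat}{3.1}{Lemma} For admissible $\lambda$, the function $F$ extends
to a distribution on $K$ whose component in the span of the matrix
coefficients of $V_\mu$ is
$$
F^\mu(k)=[(\Ad k\otimes1)C_\mu].\eqno{(3.1.1)}
$$
If $2\RE s_i>N_i$ for all $i\notin J$, this distribution is the continuous
function $(3.0.1)$.
\end{stat}

\begin{proof} Keep $x$, $y$, $x'$, $y'$, $J$ and the $\lambda_j$ for
$j\in J$ fixed, and let the other $\lambda_i$ vary. The admissible points
of this affine space form the complement of a locally finite union of
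hyperplanes. In the region $2\RE s_i>N_i$ ($i\notin J$), formula (3.0.1)
defines a holomorphic family $F_\lambda$ of continuous functions. It
continues to a meromorphic family of distributions, with poles on a locally
finite union of hyperplanes \cite{A}, \cite{BG}. On $K\cap G^\circ$ the
continuation is still given by (3.0.1).

The image of the element $E_\mu$ of Lemma 2.2 in $\fA_\lambda$ is
$\sum\varphi(b_mu)b^m$. Since $C_\mu$ is $K$-invariant, the right side of
(3.1.1) equals $\chi(x'\,(\Ad k^{-1}E_\mu)\,y')$. So it is rational in
$\lambda$ and regular at admissible points.

If all $s_i$ are nonnegative integers, then $\fA_\lambda=\End L$ with the
usual trace, and $\sum C_\mu$ is the permutation. Hence
$$
\sum_\mu[(\Ad k\otimes1)C_\mu]=\varphi(kw)\psi(k^{-1}u)=F_\lambda(k),
$$
which gives (3.1.1) at such points. For $\RE s_i\ge N_i+1$ ($i\notin J$),
the left side of (3.1.1) is holomorphic and polynomially bounded in
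$\lambda$, because $|\Delta_i|\le1$. Clear the denominator of the right
side and apply Carlson's theorem in each variable. We get (3.1.1) as an
identity of meromorphic functions.

It remains to see that $F_\lambda$ has no pole at an admissible point. Near
it, $pF_\lambda$ is holomorphic for some product $p$ of affine functions.
All components $F^\mu_\lambda$ are holomorphic there, so $pF_\lambda$
vanishes on the zero set of any factor of $p$. We may thus remove the
factors one by one.
\end{proof}

\ssec{3.2. The Fourier algebra} The Fourier algebra $A(K)$ consists of the
functions $f(k)=\sum_\mu\Tr(\pi_\mu(k)Z_\mu)$, $Z_\mu\in\End V_\mu$, with
$\|f\|_A=\sum\|Z_\mu\|_1<\infty$. Here $\pi_\mu$ is the action on $V_\mu$
and $\|\cdot\|_1$ is the trace norm. By the Peter--Weyl theorem,
$\|f\|_A$ is the trace norm of the operator with kernel $f(x^{-1}y)$.

Recall from \cite{E} that $A(K)$ is a Banach algebra under pointwise
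multiplication and that its elements are matrix coefficients of unitary
representations. It contains $C^\infty(K)$, and restriction to a closed
subgroup does not increase the norm.

\begin{stat}{3.2.1}{Lemma} The series $(1.2.1)$ converges absolutely if and
only if $F\in A(K)$. In this case its sum is $\varphi(w)\psi(u)$.
\end{stat}

\begin{proof} Define $Z_\mu$ by $\Tr(TZ_\mu)=[(T\otimes1)C_\mu]$ for
$T\in\End V_\mu$, acting on $\fA^\mu=V_\mu\otimes\mathcal N_\mu$. Then
$F^\mu(k)=\Tr(\pi_\mu(k)Z_\mu)$ and $[C_{\mu j}]=(Z_\mu\xi_j,\xi_j)$. The
sum $\sum_j|(Z_\mu\xi_j,\xi_j)|$ is at most $\|Z_\mu\|_1$. It is at least
$\frac12\|Z_\mu\|_1$ for an eigenbasis of either the Hermitian or the
skew-Hermitian part of $Z_\mu$. Finally, if $F\in A(K)$, then
$\sum F^\mu(1)=F(1)$.
\end{proof}

\section*{\S 4. An upper bound in the Fourier algebra}

\ssec{4.0. Notation} In \S\S 4, 5 we fix $i$ and omit it from the notation.
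Let $V=V_\omega$, and write $\Delta(g)=\langle v_-,gv_+\rangle$ with unit
vectors $v_+\in V$ and $v_-\in V^*$ of weights $\pm\omega$. Let
$k_\alpha\in K$ represent the reflection in $\alpha$. Set
$$
\Gamma=\{\gamma\in R_+:\alpha+\gamma\in R_+\},\qquad d=1+|\Gamma|,\qquad
d'=\tfrac12\sum_{\gamma\in R_+}|\gamma(\alpha^\vee)|.
$$
The set $R_+\setminus\{\alpha\}$ is a union of $\alpha$-strings. A string
of $1$, $2$, $3$, $4$ roots contributes $0$, $1$, $2$, $3$ to $d$ and $0$,
$1$, $2$, $4$ to $d'$, respectively. So $d=d'$, except for the short root
of $G_2$, where $d=4$ and $d'=5$.

The number $d'$ is the value of $\rho$ on the dominant coroot conjugate to
$\alpha^\vee$. This is $h^\vee-1$ for long $\alpha$ and $h-1$ for short
$\alpha$. Hence $d=\kappa-1$ in all cases.

Let $\|g\|$ be the operator norm of $g\in G$ on $V_\rho$. Then
$\|g^{-1}\|=\|g\|\ge1$, and $\|ke^Zk'\|=e^{\rho(Z)}$ for real dominant
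$Z\in\fh$. In these coordinates the Haar density of $G$ is proportional to
$\prod_{\gamma\in R_+}\sinh^2\gamma(Z)\le e^{4\rho(Z)}$. Therefore
$$
\operatorname{vol}\{g:\|g\|\le t\}\le C_\eps t^{4+\eps}
\quad\text{for }t\ge1,\ \eps>0.\eqno{(4.0.1)}
$$
Below, $0<\delta\le\frac12$, and constants do not depend on $\delta$.

\begin{stat}{4.1}{Lemma} The set $\{k\in K:|\Delta(k)|\le\delta\}$ has
measure at most $C_\eps\delta^{2-\eps}$ for every $\eps>0$.
\end{stat}

\begin{proof} By Schur orthogonality,
$\int|\Delta|^{2s}dk=1/D(\rho+s\omega)$ for integers $s\ge0$. By Carlson's
theorem this holds for $\RE s\ge0$. The right side is holomorphic for
$\RE s>-1$, since $\omega(\gamma^\vee)\le\rho(\gamma^\vee)$. The Laplace
transform of a positive measure is singular at its abscissa of convergence
(Landau), so the integral is finite for $s>-1$. Now apply Chebyshev's
inequality.
\end{proof}

The next lemma says that two almost orthogonal extremal vectors can be
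contracted simultaneously by an element of controlled size.

\begin{stat}{4.2}{Lemma} For $R\ge1$ and $\eps>0$, there is a constant $C$
with the following property. If $e\in Kv_+$, $e'\in Kv_-$ and
$|\langle e',e\rangle|\le R\delta$, then for some $g\in G$
$$
|ge|^2\le C\delta,\qquad|ge'|^2\le C\delta,\qquad
\|g\|\le C\delta^{-d'/2-\eps}.
$$
\end{stat}

\begin{proof} Consider pairs $(e',e)$ in the closed $G$-stable cones
$\Cee\cdot Kv_-$ and $\Cee\cdot Kv_+$. Let $V_{\ge1}$ and $V^*_{\ge1}$ be
the sums of the eigenspaces of $\alpha^\vee$ with eigenvalues $\ge1$. They
are stable under a parabolic subgroup, so the set
$K\cdot(V^*_{\ge1}\times V_{\ge1})$ is $G$-stable and closed. It is also
stable under scaling each vector, and it contains
$(k_\alpha^{-1}v_-,v_+)$. The zero set of $\Delta$ is the closure of the
Bruhat cell $B_-k_\alpha B_+$, where $B_\pm$ are the Borel subgroups. So
our set contains all pairs with $\langle e',e\rangle=0$.

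Fix $q>4$, and set $a=\exp(-\frac12(\log q)\alpha^\vee)$ and
$\theta=2q^{-1/2}<1$. Then $\|a\|=q^{d'/2}$, and $a$ has norm at most
$q^{-1/2}$ on $V_{\ge1}$ and on $V^*_{\ge1}$. By compactness there is
$\eta>0$ with the following property: if $|e|,|e'|\le1$ and
$|\langle e',e\rangle|\le\eta$, then $|ake|,|ake'|<\theta$ for some
$k\in K$.

Now take $e$, $e'$ as in the statement and $g_0=1$. Suppose that
$|g_ne|,|g_ne'|\le\theta^n$ and $\|g_n\|\le q^{nd'/2}$. If
$R\delta\le\eta\theta^{2n}$, apply the above to $\theta^{-n}g_ne$ and
$\theta^{-n}g_ne'$, and set $g_{n+1}=akg_n$. Stop at the first $n$ with
$R\delta>\eta\theta^{2n}$. Then $\theta^{2n}\le C\delta$ and
$(q/4)^n\le C/\delta$. So $g_n$ has the required properties if $q$ was
chosen with $\frac{d'}2\frac{\log q}{\log(q/4)}\le\frac{d'}2+\eps$.
\end{proof}

Near the singular points of the set $\Delta=0$, the element $g$ of
Lemma 4.2 is far from unique. We need a smooth way to distribute unit mass
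among the choices.

Let $G=KS$ be the Iwasawa decomposition, with $S$ solvable. Let $db$ be a
right Haar measure on $S$, so that $dk\,db$ is a Haar measure on $G$.
Consider the $G$-module $E=V\oplus V^*\oplus\End V_\rho$. The last summand
carries the left multiplication and the Hilbert--Schmidt norm.

\begin{stat}{4.3}{Lemma} There is a smooth function $B$ on $E$, with all
derivatives of polynomial growth, such that for every
$Z=(z,z',\Lambda^{-1}\Id)$ with $\Lambda\ge\sqrt2$:

{\em i)} $\int_SB(bZ)\,db=1$;

{\em ii)} if $|gZ|\le C_0$ for some $g\in G$, then $B(bZ)\ne0$ implies
$|bZ|^2\le C_1\log\Lambda$, where $C_1$ depends only on $C_0$.
\end{stat}

\begin{proof} Let $\fk$, $\fs$ be the Lie algebras of $K$, $S$, and
$\fp=\sqrt{-1}\,\fk$. Define the moment map $\cM:E\to\fp^*$ by
$\cM(Z)(\xi)=2(\xi Z,Z)$. If the last component of $Z'\in E$ is invertible
and $0\ne\xi\in\fp$, then $t\mapsto|e^{t\xi}Z'|^2$ is strictly convex, with
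derivative $\cM(Z')(\xi)$ at $0$.

Given $g\in G$ and $b\in S$, write $gb^{-1}=ke^\xi$ with $\xi\in\fp$. Then
$|\xi|\le C\log\|gb^{-1}\|$. We also have $\|g\|\le\Lambda|gZ|$, and the
same for $b$. So convexity gives
$$
|bZ|^2\le|gZ|^2+C\,|\cM(bZ)|\,\log\big(\Lambda^2|gZ|\,|bZ|\big).
\eqno{(4.3.1)}
$$
Since $|bZ|\to\infty$ as $b\to\infty$, the map $S\to\fp^*$,
$b\mapsto\cM(bZ)$, is proper.

This map has exactly one zero, the minimum point of the proper and strictly
convex function $|bZ|^2$ on $K\backslash G$. Let $Z'=bZ$ at that point. The
derivative of the map along $e^{t\tau}b$, $\tau\in\fs$, is the functional
$\xi\mapsto4\RE(\xi Z',\tau Z')$. The $\fk$-part of $\tau$ contributes
nothing, because $\cM(Z')=0$. The projection $\fs\to\fp$ is bijective, and
$\RE(\xi Z',\xi'Z')$ is positive definite on $\fp$. So the zero is
nondegenerate, and the map has degree $1$ for suitable orientations, which
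do not depend on $Z$.

With respect to $db$, the Jacobian of the map at $b$ is $\cJ(bZ)$, where
$\cJ(Z')$ is the determinant of $\tau\mapsto4\RE(\,\cdot\,Z',\tau Z')$.
This is a real polynomial on $E$. Take a smooth function $\zeta$ on $\fp^*$
with integral 1, supported in the unit ball, and set
$B=(\zeta\circ\cM)\cJ$. Then i) is the degree formula, and ii) follows from
(4.3.1) with $|\cM(bZ)|\le1$.
\end{proof}

\begin{stat}{4.4}{Theorem} For $f\in C_c^\infty(\Cee)$ and $\eps>0$, we
have $\|f(\Delta/\delta)\|_A\le C\delta^{1-d-\eps}$.
\end{stat}

\begin{proof} We first prove the bound with $d'$ in place of $d$. Let $T$
be the operator on $L^2(K)$ with kernel
$f(\langle xv_-,yv_+\rangle/\delta)$. We must estimate $\|T\|_1$. By
Lemma 4.1, its Hilbert--Schmidt norm satisfies
$$
\|T\|_2\le C\delta^{1-\eps}.\eqno{(4.4.1)}
$$
We will show that $T$ is very close to an operator of rank about
$\delta^{-2d'}$.

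Set $\Lambda=\delta^{-d'/2-\eps}$, $z=\delta^{-1/2}yv_+$,
$z'=\delta^{-1/2}xv_-$ and $Z=(z,z',\Lambda^{-1}\Id)$. If
$f(\langle z',z\rangle)\ne0$, Lemma 4.2 gives $g$ with $|gZ|\le C_0$. By
Lemma 4.3, the function $B(bZ)$ then has integral 1 and is supported where
$|bZ|^2\le\ell$, with $\ell=1+C_1\log\Lambda$. In particular, it is
supported in
$$
S_\delta=\{b\in S:\|b\|\le\Lambda\sqrt\ell\}.
$$
Fix $\zeta_0\in C_c^\infty(V\oplus V^*)$ equal to 1 on the unit ball, and
set
$$
\Psi_b(z,z')=f(\langle z',z\rangle)\,B(z,z',\Lambda^{-1}b)\,
\zeta_0(z/\sqrt\ell,\,z'/\sqrt\ell).
$$
The pairing is $G$-invariant, so for all $x,y\in K$ the kernel of $T$
equals
$$
\int_{S_\delta}\Psi_b(bz,bz')\,db.\eqno{(4.4.2)}
$$

Fix a compact symmetric neighborhood $\Omega$ of $1$ in $S$. Choose a
maximal family $b_1,\dots,b_n\in S_\delta$ with the sets $\Omega b_j$
disjoint. By (4.0.1), $n\le C\delta^{-2d'-5\eps}$ for small $\eps$. Split
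$S_\delta$ into Borel sets $S_j\subset\Omega^2b_j$. Then (4.4.2) becomes
$$
\sum_{j=1}^n\widetilde\Psi_j(b_jz,b_jz'),\qquad
\widetilde\Psi_j(e,e')=\int_{S_j}\Psi_b(bb_j^{-1}e,\,bb_j^{-1}e')\,db.
$$
The elements $bb_j^{-1}$ lie in the fixed compact set $\Omega^2$. So each
$\widetilde\Psi_j$ is supported in a ball of radius $C\sqrt\ell$, and its
derivatives of order $m$ are bounded by $C_m\ell^{C_m}$, uniformly in $j$.

Expand $\widetilde\Psi_j$ in a Fourier series on a product of two cubes, in
$V$ and in $V^*$, with sides $C'\sqrt\ell$, which contains the support in
its interior. Extend each exponential by zero outside its cube. Each term
of the series is then a coefficient times the product of a function of $y$
and a function of $x$, both of modulus $\le1$. Such a product is the kernel
of an operator of rank $\le1$ and trace norm $\le1$. The coefficient of
frequency $\nu\in\Zee^{4\dim V}$ is at most
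$C_m\ell^{C_m}(1+|\nu|)^{-m}$ for every $m$.

Keep the terms with $|\nu|\le\delta^{-\eps}$ and take $m$ large. We obtain
$T=T'+T''$ with
$$
\rk T'\le C\delta^{-2d'-(5+4\dim V)\eps},\qquad\|T''\|_1\le C\delta.
$$
Since
$\|T\|_1\le\sqrt{\rk T'}\,(\|T\|_2+\|T''\|_2)+\|T''\|_1$, estimate (4.4.1)
gives $\|T\|_1\le C\delta^{1-d'-c\eps}$, with $c$ depending only on $\fg$.
As $\eps$ is arbitrary, this proves the theorem when $d=d'$.

For the short root of $G_2$, the module $V$ is the restriction of the
vector representation of $\mathrm{Spin}(7)$, and $v_+$ is isotropic. So
$\Delta$ is the restriction of a conjugate of the function $\Delta_1$ of
$\mathrm{Spin}(7)$. For the latter, $d=d'=4$, and restriction does not
increase the norm.
\end{proof}

\begin{stat}{4.5}{Corollary} Let $\Theta(z)=|z|^{2s}z^{-a}\bar z^{-b}$ with
$a,b\in\Zee$, and $\sigma=2s-a-b$. If $\RE\sigma>\kappa-2$, then
$\Theta(\Delta)\in A(K)$.
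\end{stat}

\begin{proof} Choose $\eta\in C_c^\infty(\Cee\setminus\{0\})$ with
$\sum_{n\ge0}\eta(2^nz)=1$ for $0<|z|\le1$, and set $f=\eta\Theta$. Then
$\Theta(\Delta)=\sum_{n\ge0}2^{-n\sigma}f(2^n\Delta)$. By Theorem 4.4 this
series converges in $A(K)$, since $\RE\sigma>d-1$.
\end{proof}

\section*{\S 5. The lower bound}

Let $\Sigma=\{k\in K:\Delta(k)=0\}$. The restriction of $\Delta$ to the
subgroup $SU(2)$ attached to $\alpha$ is a diagonal matrix entry. So
$\Delta:K\to\Cee$ is a submersion at $k_\alpha$, and near $k_\alpha$ the
set $\Sigma$ is a real analytic manifold.

\begin{stat}{5.1}{Theorem} Let $\Theta$ and $\sigma$ be as in Corollary
$4.5$, with $s\notin\Zee$. Let $k_0\in\Sigma$ be sufficiently close to
$k_\alpha$. Suppose that a function $F\in A(K)$ equals $Q\,\Theta(\Delta)$
near $k_0$ outside $\Sigma$, where $Q$ is smooth and $Q(k_0)\ne0$. Then
$\RE\sigma>\kappa-2$.
\end{stat}

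\begin{proof} Since $F$ is continuous and $\Theta$ is not constant,
$\RE\sigma>0$.

For $p=(p_0,(p_\gamma)_{\gamma\in\Gamma})$ and
$q=(q_0,(q_\gamma)_{\gamma\in\Gamma})$ in $\Cee^d$, set
$$
g_1(p)=k_0\exp\Big(p_0Y_\alpha+\sum p_\gamma X_\gamma\Big),\quad
g_2(q)=\exp\Big(q_0Y_\alpha+\sum q_\gamma Y_{\alpha+\gamma}\Big)
$$
and $\Phi(p,q)=\Delta(g_1(p)g_2(q))$. We claim that
$$
\det\begin{pmatrix}0&\partial_q\Phi\\
\partial_p\Phi&\partial_p\partial_q\Phi\end{pmatrix}\ne0
\quad\text{at }p=q=0.\eqno{(5.1.1)}
$$
By continuity it suffices to check this for $k_0=k_\alpha$. Then
$\Delta(k_\alpha g)$ is a nonzero multiple of the coefficient of
$Y_\alpha v_+$ in $gv_+$. So the only nonzero first derivatives at $0$ are
those in $p_0$ and $q_0$. Further, $\partial_{p_\gamma}
\partial_{q_{\gamma'}}\Phi$ is given by the coefficient of $Y_\alpha v_+$
in $[X_\gamma,Y_{\alpha+\gamma'}]v_+$. It is nonzero exactly when
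$\gamma=\gamma'$. This proves (5.1.1).

By the Iwasawa decomposition, $g_1(p)^{-1}v_-$ and $g_2(q)v_+$ are positive
multiples of $x(p)v_-$ and $y(q)v_+$ for smooth maps $x$, $y$ to $K$, with
$x(0)^{-1}y(0)=k_0$. Hence, near $0$, the function $F(x(p)^{-1}y(q))$ is
$\Theta(\Phi(p,q))$ times a smooth nonvanishing function.

Write $F(k)=(\pi(k)\xi,\xi')$ with $\pi$ unitary. For bounded $c_1$, $c_2$
supported in a fixed ball, the kernel
$c_1(p)\,(\pi(y(q))\xi,\pi(x(p))\xi')\,c_2(q)$ defines a product of two
Hilbert--Schmidt operators. Its trace norm is at most
$C\sup|c_1|\sup|c_2|$. Expanding a smooth cutoff in a Fourier series, we
conclude that the operator $T$ with kernel
$$
c(p,q)\,\Theta(\Phi(p,q))
$$
is of trace class for every smooth $c$ supported near $0$. Fix such a $c$
with small support and $c(0,0)\ne0$.

Write $\Theta(z)=\int_\Cee e^{\sqrt{-1}\RE(\theta z)}\widehat\Theta(\theta)
\,d^2\theta$. Off the origin, $\widehat\Theta$ is smooth, homogeneous of
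degree $-\sigma-2$, and transforms by a character under rotations. It does
not vanish identically there, because $\Theta$ is not a polynomial. So it
vanishes nowhere.

Thus, up to a smoothing operator, $T$ is a Fourier integral operator on a
space of real dimension $2d$. Its phase is $\RE(\theta\Phi)$, with two real
phase variables, so its order is
$$
m=(-\RE\sigma-2)+1-d.
$$
By (5.1.1), its canonical relation is the graph of a homogeneous canonical
transformation. By \cite[\S\S 4.2, 4.3]{H}, $T^*T$ is then a
pseudodifferential operator of order $2m$. Its principal symbol is
homogeneous, nonnegative and not identically zero.

Regard $T$ as an operator on a $2d$-dimensional torus, with orthonormal
exponentials $e_\nu$, $\nu\in\Zee^{2d}$. Then
$$
\|Te_\nu\|^2=|\nu|^{2m}\big(t(\nu/|\nu|)+o(1)\big),
$$
where $t\ge0$ is continuous and not identically zero. The operator $T_1$
given by $T_1e_\nu=(1+|\nu|^2)^{-m/2}Te_\nu$ is bounded, since $T_1^*T_1$
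is pseudodifferential of order $0$. Therefore
$$
\sum_\nu(1+|\nu|^2)^{-m/2}\|Te_\nu\|^2=\sum_\nu(Te_\nu,T_1e_\nu)
\le\|T_1\|\,\|T\|_1<\infty.
$$
This forces $m<-2d$, that is, $\RE\sigma>d-1=\kappa-2$.
\end{proof}

\section*{\S 6. Dual orthogonality for simple Lie algebras}

\ssec{6.1. Proof of Theorem 1.2.1} i) By Lemma 3.1, the series is the value
at $1$ of the convolution of the distribution $F$ with the heat kernel of
$K$. As $t\to+0$, the heat kernel tends to the delta function, and away
from $1$ it tends to zero with all derivatives. Since $F$ is smooth near
$1$, the limit is $F(1)=\varphi(w)\psi(u)$.

ii) For $i\notin J$, condition (1.2.2) reads $2\RE s_i-N_i>\kappa_i-2$.
Then $F$ is the function (3.0.1), and each of its factors lies in $A(K)$ by
Corollary 4.5. So $F\in A(K)$, and Lemma 3.2.1 applies.

iii) Fix $i\notin J$. By Lemma 3.2.1 and Theorem 5.1, it suffices to find
vectors of the given depths such that $F/\Theta_i(\Delta_i)$ does not
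vanish at points of $\Sigma$ arbitrarily close to $k_{\alpha_i}$.

Take $x=x_0X_i^n$ and $y'=Y_i^{n'}y_0$. Here $x_0$ and $y_0$ are monomials
in the $X_j$ and in the $Y_j$ with $j\ne i$, chosen to give the prescribed
depths; so $n+n'=a_i$. Under either hypothesis of iii), $v^*x_0\ne0$ and
$y_0v\ne0$.

For $j\ne i$, the left and right derivatives along $X_j$ and $Y_j$ kill
$\Delta_i$. Hence $m_{x_0,y_0}=\Delta_i^{s_i}Q_0$, where $Q_0$ is
holomorphic near $k_{\alpha_i}$. It follows that
$m_{x,y'}=\Delta_i^{s_i-a_i}Q_1$, with $Q_1$ holomorphic and
$$
Q_1=s_i(s_i-1)\cdots(s_i-a_i+1)\,(\sL_{X_i}\Delta_i)^n\,
(\sR_{Y_i}\Delta_i)^{n'}\,Q_0\quad\text{on }\Sigma.
$$
The constant is nonzero, and the two derivatives of $\Delta_i$ are nonzero
at $k_{\alpha_i}$.

Suppose $Q_0$ vanishes on $\Sigma$ near $k_{\alpha_i}$. Since $L$ is
irreducible, there are $a$ and $a'$, polynomials in the $X_j$ and in the
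$Y_j$ ($j\ne i$) respectively, with $ay_0v=v$ and $v^*x_0a'=v^*$. Then
$\sL_{a'}\sR_am_{x_0,y_0}=\Delta^s$, whence
$\sL_{a'}\sR_aQ_0=\prod_{j\ne i}\Delta_j^{s_j}$. The right side is nonzero
at $k_{\alpha_i}$. The left side vanishes there, because $\sR_{X_j}$ and
$\sL_{Y_j}$ are complex combinations of vector fields on $K$ tangent to
$\Sigma$. This is a contradiction.

So $Q_1$ is a nonzero real analytic germ on $\Sigma$ at $k_{\alpha_i}$.
Choose $x'$ and $y$ in the same way. As $\Sigma^{-1}=\Sigma$ and
$k_{\alpha_i}^{-1}$ represents the same reflection, the argument also
applies to $m_{x',y}(k^{-1})$. The product of two nonzero analytic germs is
nonzero, which completes the proof. \qed

\ssec{6.2. Proof of Corollary 1.2.2} The operator is of trace class if and
only if $\prod|\Delta_i|^{2s_i}$ agrees almost everywhere with an element
of $A(K)$. The factors with integer $s_i$ are smooth, so sufficiency
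follows from Corollary 4.5. Necessity follows from Theorem 5.1 with
$k_0=k_{\alpha_i}$, since $\Delta_j(k_{\alpha_i})\ne0$ for $j\ne i$. \qed

\section*{\S 7. Hahn polynomials and $\fgl(\lambda)$}

Here $\fg=\fsl(2)$ and $\lambda\notin\Zee$. So $\lambda$ is admissible, and
$L$ is the Verma module with basis $u_i=Y^{i-1}v$, $i\ge1$. We have
$Hu_i=H_iu_i$ and, for $i>l$,
$$
X^lu_i=W_l(H_i)u_{i-l},\qquad
W_l(H_i)=\prod_{m=1}^l(i-m)(\lambda-i+m)\ne0.
$$
For $i\le l$ we have $W_l(H_i)=0$.

\ssec{7.1. The terms of the series} Let $\{u_i^*\}$ be the dual basis, and
take
$$
u=u_i,\quad\varphi=u_{i-l}^*,\quad w=u_{j-l},\quad\psi=u_j^*.
$$
In the spin $k$ component of $\fA_\lambda$, only the weight vector
$X^lf_{kl}$ contributes to $\varphi(b_mu)$, and the element dual to it is
$f_{kl}Y^l/c_{kl}$. So $[C_\mu]$ is the $k$th term of (1.0.2), and
$\varphi(w)\psi(u)=\delta_{ij}$.

\begin{stat}{7.2}{Lemma} As $k\to\infty$, the $k$th term of $(1.0.2)$ is
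$$
C\,(-1)^k\,k^{2(i+j-l)-3-2\lambda}\,(1+O(1/k)),\qquad C\ne0.
$$
\end{stat}

\begin{proof} Write $(a)_n=a(a+1)\cdots(a+n-1)$ and
$\nabla f(H)=f(H)-f(H-2)$. By \cite[Theorems 8.2, 9.2]{LS},
$W_lf_{kl}=\nabla^{k-l}W_k$. At $H_{l+1}$ only one term on the right is
nonzero, and we get $f_{kl}(H_{l+1})=\frac{k!}{l!}(l+1-\lambda)_{k-l}$.

For large integers $\lambda$, the $f_{kl}$ are orthogonal on
$H_{l+1},\dots,H_\lambda$ with weight $W_l$. This is the Hahn weight with
both parameters equal to $l$. So, by \cite[sec.~9.5]{KLS} and rationality
in $\lambda$,
$$
\frac{f_{kl}(H_i)}{f_{kl}(H_{l+1})}
={}_3F_2\left(\begin{matrix}l-k,\ l+k+1,\ l+1-i\\
l+1,\ l+1-\lambda\end{matrix}\ \Big|\ 1\right).
$$
The right side is a polynomial in $k(k+1)$ of degree exactly $i-l-1$.
Finally, (1.0.1) gives
$$
\frac{f_{kl}(H_{l+1})^2}{c_{kl}}=
\frac{(-1)^k(2k+1)}{\lambda\,(l!)^2\,((1-\lambda)_l)^2}\,
\frac{(k+l)!}{(k-l)!}\,\frac{(1-\lambda)_k}{(1+\lambda)_k}.
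$$
By Stirling's formula, this is a nonzero constant times
$(-1)^kk^{2l+1-2\lambda}(1+O(1/k))$.
\end{proof}

\ssec{7.3. Proof of Theorem 1.1.1} i) Set
$\beta=2(i+j-l)-3-2\lambda$. If $\RE\beta\ge0$, the terms do not tend to
zero. If $\RE\beta<0$, then $\sum(-1)^kk^\beta$ converges by summation by
parts, and the error terms of Lemma 7.2 are absolutely summable. Absolute
convergence means that $\RE\beta<-1$.

The statement on the factors $e^{-tk(k+1)}$ is Theorem 1.2.1 i). This
summation method gives the ordinary sum whenever the latter exists. So the
sum is $\delta_{ij}$.

ii) The sum $S_k(i)$ involves only $l<i$. By Lemma 7.2 the term $l=0$
dominates, so
$$
S_k(i)=C\,(-1)^k\,k^{4i-3-2\lambda}\,(1+O(1/k)),\qquad C\ne0.
$$
Hence $S_{k+1}(i)/S_k(i)\to-1$. If the terms of (1.0.3) tended to zero,
this ratio would tend to $1$. So (1.0.3) diverges.

The same asymptotics show that $\sum_kS_k(i)$ converges if and only if
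$\RE\lambda>2i-\frac32$. In that case heading i) applies to each $l<i$, and
the sum is $1+2(i-1)=\lambda-H_i$. \qed

\end{document}
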